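\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\lie}{{[-,-]}}
\newcommand{\CoAlg}{{\sf CoAlg}}
\newcommand{\Bialg}{{\sf BiAlg}}
\newcommand{\LieAlg}{{\sf LieAlg}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uoL}{\underline{\overline{L}}}
\newcommand{\uoR}{\underline{\overline{R}}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wR}{\widetilde{R}}

\begin{document}
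\title[Michaelis' theorem in monoidal categories]{On a short proof of Michaelis' theorem in monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goyvaerts and Vercruysse extended Michaelis' isomorphism $P(H^\circ)\cong Q(H)^*$ to liftable and Lie-liftable adjunctions between additive symmetric monoidal categories. We prove their theorem by evaluating the universal property of the generalized Sweedler dual on square-zero coalgebras. The proof uses neither enveloping algebras nor an adjunction between categories of bialgebras, and it needs only one of the three lifted adjoints assumed in the original statement.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction and motivation}

A Hopf algebra $H$ over a field gives rise to a Lie algebra in two ways. One can take the primitive elements of the Sweedler dual $H^\circ$, or the linear dual of the Lie coalgebra $Q(H)$ of indecomposables. Michaelis \cite{Mich} proved that the results agree:
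\[
P(H^\circ)\cong Q(H)^*.
\]
Goyvaerts and Vercruysse \cite{GV} replaced linear duality by an additive symmetric monoidal functor $R:\Cc\to\Dd$ with a left adjoint $L$. Such a functor induces a functor $\wR$ on Lie algebras. If the functor induced by $L$ on coalgebras has a right adjoint, then this adjoint induces a functor $\uoR$ on bialgebras, which plays the role of $(-)^\circ$. Their main result \cite[Theorem 2.12]{GV} says that the square
\[
\xymatrix{
\Bialg(\Cc) \ar[rr]^-{\uoR} \ar[d]_{P} && \Bialg(\Dd) \ar[d]^{P} \\
\LieAlg(\Cc) \ar[rr]^-{\wR} && \LieAlg(\Dd)
}
\]
commutes on Hopf algebras, up to isomorphism. It assumes that $(L,R)$ is \emph{liftable} and \emph{Lie-liftable}. This means that, besides the right adjoint just mentioned, the functors induced by $R$ on algebras and on Lie algebras have left adjoints. Enveloping algebras are assumed to exist as well.

The proof in \cite{GV} passes to the left adjoints of all four sides of the square. It establishes an adjunction $(\uoL,\uoR)$ on bialgebras, makes enveloping algebras into Hopf algebras, and obtains an adjunction $(U,P)$. It then constructs an algebra isomorphism $U\wL K\cong\uoL UK$ for every Lie algebra $K$, and shows, by means of pre-primitive elements, that this isomorphism is comultiplicative (see \cite[2.7--2.11]{GV}). We know of no other proof in this generality.

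The purpose of this note is to show that all these steps can be omitted. Let $J$ be the unit object of $\Dd$. A primitive morphism from an object $X$ to a bialgebra is the same thing as a coalgebra morphism out of the square-zero coalgebra $J\oplus X$ that extends the unit. Coalgebra morphisms into $\uoR H$ are known, because $\uoR H$ is defined by a right adjoint. Combining these two observations, one finds that $P\uoR H$ and $\wR PH$ are kernels of the same morphism. Their brackets agree since both are restrictions of the commutator of $RH$.

The device comes from the theory of Sweedler's measuring coalgebras \cite{Sw}, and is dual to the description of tangent vectors by dual numbers. Batchelor \cite{Bat} used the two-dimensional square-zero coalgebra to describe derivations as measurings; see also \cite[Section 2]{HLV}. The closest argument is that of Anel and Joyal \cite{AJ}. For dg-algebras over a field, they identify the primitives of a universal measuring coalgebra with derivations, and for the measurings of an algebra to itself they also match the Lie brackets. The comparison morphism $\kappa$ used below occurs in \cite{GV} and, in dual form, in the work of Porst and Street \cite{PS} and of Ardizzoni, Goyvaerts and Menini \cite{AGM}. Our contribution is the observation that the square-zero argument works for a monoidal adjunction and yields the whole of the abstract theorem.

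Section \ref{se:prel} recalls the standard notions needed for the statement. The proof is in Section \ref{se:main}, and Section \ref{se:classical} spells out the classical case.

\section{Preliminaries}\label{se:prel}

\subsection*{Setting and notation}
We fix additive symmetric monoidal categories $(\Cc,\ot,I)$ and $(\Dd,\odot,J)$, which we take to be strict. Additive categories have finite biproducts, as in \cite{Mac}, and tensor products are additive in each variable. As in \cite[Proposition 2.8]{GV}, we assume that equalizers exist, so that primitive elements are defined (see also Remark \ref{re:equalizers}). An object and its identity morphism are denoted by the same letter, and $\gamma$ is the symmetry. Coalgebras form a monoidal category $\CoAlg(\Cc)$, and a bialgebra $(H,m,u,\Delta,\epsilon)$ is an algebra in that category. Numbers in references to \cite{GV} are those of the corrected version.

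\subsection*{Monoidal functors}
Monoidal functors $(F,\phi,\phi_0)$ are lax. Such a functor sends an algebra $(A,m,u)$ to the algebra $FA$ with
\[
m_{FA}=Fm\circ\phi_{A,A},\qquad u_{FA}=Fu\circ\phi_0.
\]
Dually, op-monoidal functors preserve coalgebras. We use two textbook facts, for which see \cite{Kelly} and \cite[Chapter 3]{AM}.
\begin{enumerate}[(a)]
\item Let $(L,R)$ be an adjunction between monoidal categories, and let $g^\sharp:X\to RY$ denote the transpose of $g:LX\to Y$. Monoidal structures $(\phi,\phi_0)$ on $R$ correspond bijectively to op-monoidal structures $(\psi,\psi_0)$ on $L$, by the rules
\begin{equation}\label{eq:mate}
\big((g\ot h)\circ\psi\big)^\sharp=\phi\circ(g^\sharp\odot h^\sharp),\qquad \psi_0^\sharp=\phi_0 .
\end{equation}
If the categories are symmetric, then $R$ is symmetric if and only if $L$ is.
\item If $L$ is symmetric op-monoidal, then the induced functor on coalgebras,
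\[
\uL(D,\Delta,\epsilon)=(LD,\ \psi_{D,D}\circ L\Delta,\ \psi_0\circ L\epsilon),
\]
is op-monoidal, with the same structure morphisms $\psi$ and $\psi_0$.
\end{enumerate}

\subsection*{Lie algebras and primitive elements}
A Lie algebra in $\Cc$ is an object with an antisymmetric bracket satisfying the Jacobi identity. An algebra $A$ gives a Lie algebra $\Ll A$ with bracket $m-m\circ\gamma$. An additive symmetric monoidal functor $R$ sends a Lie algebra $K$ to the Lie algebra $\wR K=(RK,R\lie\circ\phi_{K,K})$. Since $\phi\circ\gamma=R\gamma\circ\phi$, we have $\wR\Ll A=\Ll RA$.

For a bialgebra $H$, put
\[
\bar u=u\ot H+H\ot u,\qquad \delta_H=\Delta-\bar u:H\to H\ot H .
\]
A morphism $x:X\to H$ is \emph{primitive} if $\delta_H\circ x=0$. We write $p_H:PH\to H$ for the kernel of $\delta_H$. The two summands of $\bar u$ are algebra morphisms that commute with each other. Hence $\bar u$, like $\Delta$, is a Lie algebra morphism $\Ll H\to\Ll(H\ot H)$. Consequently $\lie\circ(p_H\ot p_H)$ is primitive, and so factors uniquely through $p_H$. This makes $PH$ a Lie algebra, and $p_H$ the equalizer of $\Delta$ and $\bar u$ in $\LieAlg(\Cc)$, which is the definition of $PH$ in \cite{GV}.

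\section{A direct proof of the abstract Michaelis theorem}\label{se:main}

Throughout this Section, $(R,\phi,\phi_0):\Cc\to\Dd$ is an additive symmetric monoidal functor with left adjoint $L$. We suppose that $\uL:\CoAlg(\Dd)\to\CoAlg(\Cc)$ has a right adjoint $\uR$. This is one of the two conditions defining a liftable pair.

\subsection{Lifting of the right adjoint to bialgebras}
By (b) and (a), the functor $\uR$ is monoidal. It therefore sends algebras in $\CoAlg(\Cc)$ to algebras in $\CoAlg(\Dd)$, and this is the definition of
\[
\uoR:\Bialg(\Cc)\to\Bialg(\Dd).
\]
We begin by rewriting this definition in terms of $R$.

\begin{definition}
Let $(F,\phi,\phi_0):\Aa\to\Dd$ be a monoidal functor, $C$ a coalgebra in $\Aa$ and $D$ a coalgebra in $\Dd$. A morphism $f:D\to FC$ is a \emph{measuring} if
\begin{equation}\label{eq:meas}
F\Delta_C\circ f=\phi_{C,C}\circ(f\odot f)\circ\Delta_D,\qquad F\epsilon_C\circ f=\phi_0\circ\epsilon_D .
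\end{equation}
\end{definition}

If $F$ is the identity functor, measurings are just coalgebra morphisms. The equations \eqref{eq:meas} also appear in \cite[Lemma 2.5]{GV}.

\begin{lemma}\label{le:kappa}
Let $H$ be a bialgebra in $\Cc$ and put $B=\uoR H$. Let $e:\uL B\to H$ be the counit of $(\uL,\uR)$, and let $\kappa=e^\sharp:B\to RH$, which is natural in $H$.
\begin{enumerate}[(i)]
\item For each coalgebra $D$ in $\Dd$, composition with $\kappa$ is a bijection from the coalgebra morphisms $D\to B$ to the measurings $D\to RH$.
\item $\kappa$ is an algebra morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{(i)}. Coalgebra morphisms $b:D\to B$ correspond bijectively to coalgebra morphisms $g:\uL D\to H$ by $g=e\circ Lb$, and then $g^\sharp=\kappa\circ b$. A morphism $g:LD\to H$ is a coalgebra morphism when
\[
\Delta\circ g=(g\ot g)\circ\psi_{D,D}\circ L\Delta_D,\qquad \epsilon\circ g=\psi_0\circ L\epsilon_D .
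\]
By \eqref{eq:mate}, these equations transpose to \eqref{eq:meas} for $f=g^\sharp$.

\underline{(ii)}. By \eqref{eq:mate} for the adjunction $(\uL,\uR)$, the multiplication and unit of $B$ satisfy
\[
e\circ Lm_B=m\circ(e\ot e)\circ\psi_{B,B},\qquad e\circ Lu_B=u\circ\psi_0 .
\]
Transposing along $(L,R)$ gives $\kappa\circ m_B=m_{RH}\circ(\kappa\odot\kappa)$ and $\kappa\circ u_B=u_{RH}$.
\end{proof}

\subsection{Square-zero coalgebras}
For an object $X$ of $\Dd$, let $i:J\to J\oplus X$ and $j:X\to J\oplus X$ be the injections. The \emph{square-zero coalgebra} $J\oplus X$ is defined by
\[
\Delta\circ i=i\odot i,\qquad \Delta\circ j=i\odot j+j\odot i,\qquad \epsilon\circ i=J,\qquad \epsilon\circ j=0 .
\]
Both iterated comultiplications are $i\odot i\odot i$ on $J$ and $i\odot i\odot j+i\odot j\odot i+j\odot i\odot i$ on $X$, and the counit laws are immediate. We write $(a,y)$ for the morphism out of $J\oplus X$ with components $a$ and $y$.

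\begin{lemma}\label{le:square}
Let $(F,\phi,\phi_0):\Aa\to\Dd$ be an additive monoidal functor between additive symmetric monoidal categories, $H$ a bialgebra in $\Aa$, and $y:X\to FH$ a morphism. Then $(u_{FH},y):J\oplus X\to FH$ is a measuring if and only if $F\delta_H\circ y=0$.
\end{lemma}

\begin{proof}
Put $a=u_{FH}=Fu\circ\phi_0$. The naturality and the unit axioms of $\phi$ give, for any morphism $z$ with target $FH$,
\[
\phi_{H,H}\circ(a\odot z)=F(u\ot H)\circ z,\qquad \phi_{H,H}\circ(z\odot a)=F(H\ot u)\circ z .
\]
On the summand $J$, the equations \eqref{eq:meas} thus read $F\Delta\circ a=F(u\ot H)\circ a$ and $F\epsilon\circ a=\phi_0$. They hold because $\Delta\circ u=u\ot u$ and $\epsilon\circ u=I$. On the summand $X$, they read $F\delta_H\circ y=0$ and $F\epsilon\circ y=0$. The second of these follows from the first, since $(\epsilon\ot\epsilon)\circ\delta_H=-\epsilon$.
\end{proof}

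\subsection{Michaelis' theorem}
The following statement contains \cite[Theorem 2.12]{GV}, where $H$ is a Hopf algebra and $(L,R)$ is liftable and Lie-liftable.

\begin{theorem}\label{th:main}
Let $R:\Cc\to\Dd$ be an additive symmetric monoidal functor with a left adjoint $L$, and suppose that $\uL$ has a right adjoint. For every bialgebra $H$ in $\Cc$, there is an isomorphism of Lie algebras in $\Dd$
\[
P\uoR H\cong\wR PH,
\]
natural in $H$.
\end{theorem}

\begin{proof}
Put $B=\uoR H$ and let $X$ be an object of $\Dd$. By Lemma \ref{le:kappa}(i), the assignment
\[
(b,x)\mapsto(\kappa\circ b,\kappa\circ x)
\]
is a bijection from the coalgebra morphisms $J\oplus X\to B$ to the measurings $J\oplus X\to RH$. Here $b$ and $u_B$ are coalgebra morphisms $J\to B$, and $\kappa\circ u_B=u_{RH}$. So Lemma \ref{le:kappa}(i), with $D=J$, shows that $b=u_B$ if and only if $\kappa\circ b=u_{RH}$. Thus the coalgebra morphisms of the form $(u_B,x)$ correspond to the measurings of the form $(u_{RH},y)$. Applying Lemma \ref{le:square} to the identity functor and to $R$, we obtain a bijection
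\begin{equation}\label{eq:bij}
\{x:X\to B\mid\delta_B\circ x=0\}\longrightarrow\{y:X\to RH\mid R\delta_H\circ y=0\},\qquad x\mapsto\kappa\circ x .
\end{equation}
As $X$ is arbitrary, this says that $\kappa\circ p_B$ is a kernel of $R\delta_H$. So is $Rp_H$, because the right adjoint $R$ preserves kernels. Hence there is a unique isomorphism $\theta$ in $\Dd$ making the following square commute.
\[
\xymatrix{
PB \ar[rr]^-{\theta} \ar[d]_{p_B} && RPH \ar[d]^{Rp_H} \\
B \ar[rr]^-{\kappa} && RH
}
\]
By Lemma \ref{le:kappa}(ii), $\kappa\circ p_B$ is a Lie algebra morphism $PB\to\Ll RH$. Also, $Rp_H$ is a Lie algebra morphism $\wR PH\to\wR\Ll H=\Ll RH$. Therefore
\[
Rp_H\circ\theta\circ\lie=\lie\circ\big((\kappa\circ p_B)\odot(\kappa\circ p_B)\big)=Rp_H\circ\lie\circ(\theta\odot\theta).
\]
Cancelling the monomorphism $Rp_H$ shows that $\theta$ preserves brackets. By the same cancellation, $\theta$ inherits naturality from $\kappa$ and $p$.
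\end{proof}

\begin{remark}\label{re:equalizers}
For a Lie-liftable pair, the argument also applies if the equalizers defining $P$ are only assumed to exist in the categories of Lie algebras. Indeed, \eqref{eq:bij} was obtained without using kernels. If $X$ is a Lie algebra and $x:X\to B$ is primitive, then $x\circ\lie$ and $\lie\circ(x\odot x)$ are both primitive. By the injectivity of \eqref{eq:bij}, they agree as soon as they agree after composition with $\kappa$. Thus $x$ preserves brackets if and only if $\kappa\circ x$ does, and $\kappa\circ p_B$ is an equalizer of $\wR\Delta$ and $\wR\bar u$ in $\LieAlg(\Dd)$. So is $\wR p_H$, since $\wR$ is now a right adjoint.
\end{remark}

\section{The classical case}\label{se:classical}

Let $\Dd$ be the category of modules over a commutative ring $k$, let $\Cc=\Dd^{op}$, and let $L$ and $R$ both be linear duality. Then $\uL$ is the dual algebra functor, and measurings $D\to H^*$ are Sweedler's measurings from $H$ to $k$. The adjoint $\uR=(-)^\circ$ exists for every $k$; see \cite[Section 1.2]{PS}. Over a field it is Sweedler's finite dual, and $\kappa$ is the inclusion $H^\circ\subseteq H^*$.

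A bialgebra $H$ in $\Cc$ is an ordinary bialgebra, with the roles of multiplication and comultiplication exchanged. In ordinary notation, $\delta_H$ is the linear map
\[
H\ot H\to H,\qquad x\ot y\mapsto xy-\epsilon(x)y-x\epsilon(y).
\]
Write $H=k1\oplus H^+$ with $H^+=\ker\epsilon$. The image of this map is $k1\oplus(H^+)^2$. Its kernel in $\Cc$, that is, its cokernel in $\Dd$, is therefore $Q(H)=H^+/(H^+)^2$, with the co-bracket induced by $\Delta-\gamma\circ\Delta$. Theorem \ref{th:main} becomes Michaelis' isomorphism
\[
P(H^\circ)\cong Q(H)^*.
\]

\subsection*{Closing remarks}
The proof does not require $\kappa$ to be a monomorphism. Its universal property makes it injective on primitive morphisms, and this suffices.

One can also reverse the order of the results in \cite{GV}. When the adjunctions $(U,P)$, $(\uoL,\uoR)$ and $(\wL,\wR)$ of that paper are available, passing to left adjoints in Theorem \ref{th:main} gives a natural isomorphism of bialgebras $\uoL UK\cong U\wL K$, as in \cite[Theorem 2.11]{GV}, with no further computation.

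\end{document}
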